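\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hf}{\tfrac12}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Long-diagonal pentagram maps and $Y$-patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A long-diagonal pentagram map acts on polygons in projective $d$-space by intersecting diagonals of complementary dimensions. We construct $2d$ rational projective invariants per vertex on which the map acts by $Y$-mutations, and we express all iterates through perfect matchings of planar graphs. For the classical pentagram map this is Glick's formula. We also prove that for $d\geq 3$ no such $Y$-pattern exists on $d$ independent local invariants per vertex.
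\end{abstract}

\maketitle

\section{Introduction and main formula}

Schwartz's pentagram map \cite{S} sends a plane polygon to the polygon formed by intersecting its consecutive short diagonals. Glick \cite{G} found cross ratios, the $y$-parameters, on which this map acts by the mutations of a $Y$-pattern. He deduced a formula for every iterate in terms of order ideals of certain posets, or equivalently domino tilings of Aztec diamonds \cite{EKLP}. We extend both results to the long-diagonal maps of A. Izosimov and B. Khesin \cite{IK}, which intersect a $p$-dimensional diagonal with a $q$-dimensional one in dimension $d=p+q$. These include the short-diagonal maps and the inverse dented maps of Khesin and F. Soloviev \cite{KS1,KS2}.

For $p=q=1$, cluster structures are given in \cite{GSTV,GP} and further explicit solutions in \cite{KV,ATM}. For $d\geq3$ the closest result is due to Glick and P. Pylyavskyy \cite{GP}. When $\gcd(p,q)=1$, and subject to a conjecture, they realize a $pq$th root of the map as a $Y$-pattern on a finite cover of the space of polygons. Their variables depend on auxiliary polygons, which Izosimov \cite{I} relates to factorizations of difference operators. He states the extension of the cluster description to the multidimensional maps as an open problem.

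Factoring a difference operator amounts to choosing a flag in its kernel. We avoid this choice by using flags that the polygon itself supplies a few steps further along. A second copy of the dynamics keeps these flags up to date, in the spirit of the symplectic double of V. Fock and A. Goncharov \cite{FG2}. The outcome is a $Y$-pattern of single-valued functions, for all $p$ and $q$. It has $2d$ variables per vertex, although a polygon has only $d$ degrees of freedom per vertex. Our second theorem shows that some redundancy is forced.

The rest of this section states the results. Section 2 derives the transition equations and Section 3 identifies them with mutations. Section 4 expresses the iterates by determinants, and Section 5 converts these to sums over matchings. Section 6 rules out independent parameters.

\medskip

Fix integers $p,q\geq1$ and a rational number $\delta$ such that
\[
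J_+=\{0,1,\dots,p\},\qquad J_-=\{\delta,\delta+1,\dots,\delta+q\}
\]
are disjoint. Put $d=p+q$ and $I=\Z+\delta\Z=\frac1m\Z$. A \emph{coset} always means a coset of $\Z$ in $I$. A \emph{twisted $n$-gon} is a sequence $V=(V_i)_{i\in I}$ in $\C\mathbb{P}^d$ such that one projective transformation takes each $V_i$ to $V_{i+n/m}$. The \emph{long-diagonal map} is
\[
T(V)_i=\langle V_{i+j}:j\in J_+\rangle\cap\langle V_{i+j}:j\in J_-\rangle .
\]
The pentagram map is $(p,q,\delta)=(1,1,\hf)$. The short-diagonal maps have $\delta=\hf$ and $q\in\{p-1,p\}$, and the inverse dented maps have $\delta=p+1$.

Lift the $V_i$ to vectors and write $(S^c\xi)_i=\xi_{i+c}$. The linear dependence which defines $T$ reads
\begin{equation}\label{rel}
AV=S^\delta BV,\qquad (A\xi)_i=\sum_{s=0}^pa_{i,s}\xi_{i+s},\qquad (B\xi)_i=\sum_{s=0}^qb_{i,s}\xi_{i+s}.
\end{equation}
The pair $(A,B)$ is defined up to \emph{gauge}, that is, up to rescaling the vectors and the equations. A generic twisted $n$-gon gives a generic periodic pair, which determines the polygon projectively up to finitely many choices \cite[\S2]{IK}. Everything below depends only on $(A,B)$, so it also applies to the corrugated polygons of \cite{I}.

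A \emph{local invariant} is a gauge invariant rational function of finitely many coefficients. It is a rational projective invariant of finitely many vertices, and for the short-diagonal and dented maps every such invariant arises this way. Since $\delta\neq0$, we can and will choose the gauge so that $a_{i,0}=b_{i,0}=1$.

Choose $u_i\in\C^p$ and $w_i\in\C^q$, spanning along each coset, with $Au=0$ and $Bw=0$. Put
\[
\epsilon_i=(-1)^{\lfloor i\rfloor},\qquad e_i=\epsilon_iu_i,\qquad \bar e_i=e_{i+d},\qquad \bar w_i=w_{i+d}.
\]
Since $p\neq\delta+q$, there are nonzero scalars satisfying
\begin{align}
g_i&=f_{i+p}\det(e_i,\dots,e_{i+p-1})=f_{i+\delta+q}\det(w_{i+\delta},\dots,w_{i+\delta+q-1}),\label{frame}\\
\bar g_i&=\bar f_{i+p}\det(\bar e_{i+p-1},\dots,\bar e_i)=\bar f_{i+\delta+q}\det(\bar w_{i+\delta+q-1},\dots,\bar w_{i+\delta}).\label{barframe}
\end{align}
For $i-j\in\{0,1\}$, $0\leq\alpha\leq p$ and $0\leq\beta\leq q$, form the invariants of pairs of flags (compare \cite{FG1})
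\begin{equation}\label{strip}
\begin{split}
P^\alpha_{ij}&=f_{i+\alpha}\bar f_{j+p-\alpha}\det(e_i,\dots,e_{i+\alpha-1},\bar e_{j+p-\alpha-1},\dots,\bar e_j),\\
Q^\beta_{ij}&=f_{i+\beta}\bar f_{j+q-\beta}\det(w_i,\dots,w_{i+\beta-1},\bar w_{j+q-\beta-1},\dots,\bar w_j).
\end{split}
\end{equation}
We call $P$ and $Q$ \emph{strips} of ranks $p$ and $q$. We also write $P^\alpha_{ij}=P(t,s)$ with $t=(i+j)/2$ and $s=2\alpha+i-j$, and likewise for $Q$. The boundary entries factor:
\begin{equation}\label{bdry}
P^0_{ij}=f_i\bar g_j,\qquad P^p_{ij}=g_i\bar f_j,\qquad Q^0_{ij}=f_i\bar g_{j-\delta},\qquad Q^q_{ij}=g_{i-\delta}\bar f_j.
\end{equation}

\begin{defin}
The vertices of the quiver $\cQ$ are the symbols $f_i,g_i,\bar f_i,\bar g_i$, the $P^\alpha_{ij}$ with $0<\alpha<p$, and the $Q^\beta_{ij}$ with $0<\beta<q$. Draw arrows
\[
P(t,s)\to P(t,s+2)\quad(0\leq s<2p),\qquad P(t,s)\to P(t\pm\hf,s-1)\quad(2\leq s\leq2p),
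\]
and draw the analogous arrows for $Q$ in the opposite direction. An arrow at a product \eqref{bdry} stands for one arrow at each factor, and $2$-cycles are removed. Let $\varepsilon_{v'v}$ be the signed number of arrows from $v'$ to $v$, and let $x_v$ be the value of the symbol $v$. The \emph{$y$-parameters} of $V$ are
\[
y_v(V)=\prod_{v'}x_{v'}^{\varepsilon_{v'v}}.
\]
\end{defin}

Translation by $I$ acts on $\cQ$ with $2d$ orbits of vertices. An \emph{orbit mutation} is the simultaneous mutation at all vertices of an orbit, no two of which are joined by an arrow. The \emph{mirror symmetry}
\begin{equation}\label{mirror}
P(t,s)\mapsto P(t+\hf,2p+1-s),\qquad Q(t,s)\mapsto Q(t+\hf,2q+1-s)
\end{equation}
reverses all arrows. It sends $f_i,g_i,\bar f_i,\bar g_i$ to $\bar f_i,\bar g_i,f_{i+1},g_{i+1}$.

We now define the graphs that replace the Aztec diamonds. The \emph{$P$-honeycomb} of a coset has white vertices $\circ(t,s)$ for $2\leq s\leq2p+2$ and black vertices $\bullet(t,s)$ for $2\leq s\leq2p+1$, with $t-s/2$ in the coset. Join $\bullet(t,s)$ to $\circ(t,s)$ and to $\circ(t-\hf,s\pm1)$. Give the label $P(t,s)$ to the hexagon through $\circ(t,s)$, $\circ(t,s+2)$, $\circ(t-\hf,s+1)$. Call $\circ(i,2)$ the \emph{base vertex} $i$ and $\circ(i,2p+2)$ the \emph{top vertex} $i$. Define the $Q$-honeycomb likewise. Draw $t$ increasing to the right, and $s$ increasing upward for $P$ and downward for $Q$. The \emph{trapezoid} over $\{c,c+1,\dots,c'\}$ is the part with $t\geq c$ and $t+s/2\leq c'+1$, without the black vertices at $t=c$.

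Given $i$, $\alpha$ and $k\geq1$, let $C_l$ be the progression of step $1$ that starts at $i+(k-l)\delta$ and has $\alpha+lp+(k-l)q$ terms. The \emph{$P$-tower} $(i,\alpha,k)$ is a stack of trapezoids of types $Q,P,Q,\dots,P,Q$ over $C_0,C_1,C_1,\dots,C_{k-1},C_{k-1}$. They are glued alternately along their top vertices and along their base vertices, and the top vertices of the last one are deleted. For the \emph{$Q$-tower}, exchange the types and let $C_l$ start at $i+l\delta$ and have $\alpha+lq+(k-l)p$ terms.

A face formed between base vertices $c-1$ and $c$ is labeled $f_c$. A face formed between top vertices $c-1$ and $c$ of a $P$-honeycomb is labeled $g_c$. A \emph{mirror tower} is a tower reflected in a horizontal line, with these labels transformed by \eqref{mirror}.

For $v=P^\alpha_{ij}$, build $G_{v,k}$ as follows. The \emph{central piece} is any sufficiently long part $t_0\leq t\leq t_1$ of the $P$-honeycomb of $i+k\delta+\Z$, without its top vertices and its black vertices at $t=t_0$. Glue the free base of the $P$-tower $(i,\alpha,k)$ to its base. Glue each free base vertex $c$ of the mirror $P$-tower $(j,p-\alpha,k)$ to $\circ(c+\hf,2p+1)$. The new faces are labeled $f_c$ and $\bar f_c$ respectively. Treat $v=Q^\beta_{ij}$ in the same way. For $v=g_i$ attach only the $P$-tower $(i,p,k)$, and for $v=\bar g_i$ only its mirror.

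Let $\mu,\mu_0$ be perfect matchings of $G_{v,k}$. Direct the edges of $\mu$ from white to black and those of $\mu_0$ from black to white. Let $h_\mu(\phi)$ be the counterclockwise winding number of the resulting cycles around a face $\phi$. These height functions are closed under pointwise minimum and maximum (see \cite{P}), so we may choose $\mu_0$ to make them all nonnegative. Put
\begin{equation}\label{F}
F_{v,k}=\sum_\mu\prod_\phi y_{\operatorname{label}(\phi)}^{\,h_\mu(\phi)},
\end{equation}
the product being over bounded faces. As the matchings form a distributive lattice, this is also a sum over the order ideals of a poset. Finally put $F_{v,0}=1$, $F_{f_i,k}=F_{g_i,k-1}$ and $F_{\bar f_i,k}=F_{\bar g_i,k-1}$.

\begin{thm}\label{main}
Let $T$ be any long-diagonal map, let $V$ be a generic twisted $n$-gon, and let $y_v=y_v(V)$.
\begin{enumerate}
\item The $y_v$ are local invariants. They determine $(A,B)$ up to gauge and the scaling $(A,B)\mapsto(cA,B)$, $c\in\C^*$.
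\item A fixed sequence of $2(3pq-d)$ orbit mutations, followed by a relabeling, takes the $Y$-seed $(y(V),\cQ)$ to $(y(T(V)),\cQ)$.
\item For all $k\geq1$,
\begin{equation}\label{Tk}
y_v(T^k(V))=M_{v,k}\prod_{v'}F_{v',k}^{\,\varepsilon_{v'v}}.
\end{equation}
Here $M_{v,k}$ is the Laurent monomial in the $y$-parameters obtained by performing the mutations in the tropical semifield, and the polynomials \eqref{F} are the $F$-polynomials of the $Y$-pattern.
\end{enumerate}
\end{thm}

\begin{ex}
For $(p,q,\delta)=(1,1,\hf)$, the quiver $\cQ$ consists of two disjoint copies of Glick's quiver, and the parameters at the $f_i$ and $g_i$ are his. With the shortest central piece, contracting the bivalent vertices of $G_{g_i,k}$ gives the Aztec diamond graph of order $k$. So \eqref{Tk} contains the main formula of \cite{G}.

For the short-diagonal map in $3$-space, $(p,q,\delta)=(2,1,\hf)$. There are six parameters per vertex and six orbit mutations per step. If $y_1,\dots,y_4$ are the parameters at $f_1$, $P^1_{1,0}$, $P^1_{1,1}$, $f_2$, then
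\[
F_{g_{-1/2},1}=1+y_1+y_1y_2+y_1y_2y_3+y_1y_2y_3y_4.
\]
\end{ex}

In the plane, half of $\cQ$ suffices. This fails in every higher dimension, however the parameters are chosen.

\begin{thm}\label{nogo}
Let $z_1,\dots,z_d$ be local invariants whose translates by $I$ are algebraically independent. Place the translates at the vertices of a locally finite, translation invariant quiver. Suppose that a finite sequence of orbit mutations of this $Y$-seed produces the translates of $z_1\circ T,\dots,z_d\circ T$. Then $p=q=1$.
\end{thm}

We do not know whether a number of local invariants strictly between $d$ and $2d$ can suffice. Theorem \ref{nogo} also says nothing about nonlocal coordinates for a fixed $n$.

\section{Frames and their transition equations}

\begin{lem}\label{local}
Each $y_v$ is a local invariant.
\end{lem}

\begin{proof}
Write $i'=i+\delta$. The definition gives
\begin{gather}
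y_{P(t,s)}=\frac{P(t,s-2)\,P(t-\hf,s+1)\,P(t+\hf,s+1)}{P(t,s+2)\,P(t-\hf,s-1)\,P(t+\hf,s-1)},\label{yP}\\
y_{f_i}=\frac{P^1_{i-1,i-1}\,Q^1_{i,i-1}}{P^1_{i,i-1}\,Q^1_{i-1,i-1}},\qquad
y_{g_i}=\frac{P^{p-1}_{i,i}\,Q^{q-1}_{i'+1,i'}}{P^{p-1}_{i+1,i}\,Q^{q-1}_{i',i'}}.\label{yfg}
\end{gather}
The formula for $Q(t,s)$ is the reciprocal of \eqref{yP}, and the barred vertices follow by mirror symmetry. The factors $f,\bar f$ of \eqref{strip} cancel, except in $y_{g_i}$, where by \eqref{frame} they contribute
\[
\frac{\det(e_i,\dots,e_{i+p-1})\det(w_{i'-1},\dots,w_{i'+q-2})}{\det(e_{i-1},\dots,e_{i+p-2})\det(w_{i'},\dots,w_{i'+q-1})}.
\]
So $y_v$ is a ratio of determinants, unchanged by a change of basis on any coset. It is therefore a rational function of finitely many coefficients.

The remaining gauge freedom multiplies $u_i$ and $w_i$ by scalars $\lambda_i$ with $\lambda_{i+\delta}=\lambda_i$. This fixes \eqref{yP} and $y_{f_i}$, and it multiplies $y_{g_i}$ by $\lambda_i\lambda_{i'-1}/(\lambda_{i-1}\lambda_{i'})=1$.
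\end{proof}

The equation $A'B=B'A$, for operators $A',B'$ of orders $p,q$ with constant term $1$, is a linear system of size $d$ at each index. For constant coefficients its determinant is the resultant, so generically it has a unique solution. Put $D_+=A$ and $D_-=S^\delta B$.

\begin{prop}[\cite{I,IK}]\label{refac}
The polygon $T(V)$ has the lift $D_+V=D_-V$ and the operators $\tilde A=S^\delta A'S^{-\delta}$, $\tilde B=B'$. In particular $\tilde D_+D_-=\tilde D_-D_+$.
\end{prop}

Call any triple $(e,w,f)$ satisfying \eqref{frame}, with $g$ nowhere zero, a \emph{frame}. It determines $A$ and $B$ as the operators with constant term $1$ that annihilate $u=\epsilon e$ and $w$. A \emph{barred frame} satisfies \eqref{barframe}, so it is a frame for the volume forms that read determinants backwards. The variables $x_v$ make sense for any pair consisting of a frame and a barred frame. We advance the two frames one at a time.

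Fix a frame and put $U_i=(u_i,w_i)\in\C^p\oplus\C^q$. For later use, allow two different sequences $\bar f^P,\bar f^Q$ in the two lines of \eqref{strip}, and write $\bar g^P_j=P^0_{ij}/f_i$ and $\bar g^Q_j=Q^0_{ij}/f_i$. For $i,j,l$ in one coset, $0\leq\alpha\leq p$ and $0\leq\beta\leq q$, let
\begin{multline}\label{X}
X^{\alpha\beta}_{ijl}=(-1)^{\binom p2}\epsilon_i^\alpha\, f_{i+\alpha+\beta}\,\bar f^P_{j+p-\alpha}\,\bar f^Q_{l+q-\beta}\\
\times\det(\bar e_j,\dots,\bar e_{j+p-\alpha-1},U_i,\dots,U_{i+\alpha+\beta-1},\bar w_{l+q-\beta-1},\dots,\bar w_l).
\end{multline}
Put $e'=\epsilon Bu$ and $w'=Aw$. Define $P'$ by using $(e'_i,g_{i-\delta})$ in place of $(e_i,f_i)$ in \eqref{strip}, and $Q'$ by using $(w'_i,g_i)$ in place of $(w_i,f_i)$.

\begin{prop}\label{block}
The values on the sides of the rectangle are
\begin{equation}\label{sides}
X^{\alpha0}_{ijl}=P^\alpha_{ij}\bar g^Q_l,\quad X^{0\beta}_{ijl}=Q^\beta_{il}\bar g^P_j,\quad
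X^{\alpha q}_{ijl}=P'^{\alpha}_{ij}\bar f^Q_l,\quad X^{p\beta}_{ijl}=Q'^{\beta}_{il}\bar f^P_j.
\end{equation}
Let $X=X_{ijl}$, and let $Y^{\alpha\beta}$ denote
\[
\mathrm{(I)}\ X^{\alpha\beta}_{i+1,j,l},\qquad \mathrm{(II)}\ X^{\alpha+1,\beta}_{i,j+1,l},\qquad\text{or}\qquad \mathrm{(III)}\ X^{\alpha,\beta+1}_{i,j,l+1}.
\]
Then for $1\leq\alpha\leq p$ and $1\leq\beta\leq q$, with $\alpha<p$ in type \textup{II} and $\beta<q$ in type \textup{III},
\begin{equation}\label{exch}
X^{\alpha\beta}\,Y^{\alpha-1,\beta-1}=X^{\alpha-1,\beta}\,Y^{\alpha,\beta-1}+X^{\alpha,\beta-1}\,Y^{\alpha-1,\beta}.
\end{equation}
\end{prop}

\begin{proof}
If $\alpha=0$ or $\beta=0$, the determinant is block triangular. If $\beta=q$, it becomes so when the first $\alpha$ vectors $U$ are replaced by $BU=(Bu,0)$. If $\alpha=p$, replace the first $\beta$ by $AU=(0,w')$ and move them past the other $p$. The signs in \eqref{sides} follow from
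\[
\epsilon_i^\alpha\, u_i\wedge\dots\wedge u_{i+\alpha-1}=e_{i+\alpha-1}\wedge\dots\wedge e_i .
\]

The three terms of \eqref{exch} carry the same factors $f,\bar f^P,\bar f^Q$, and the six determinants share $d-2$ vectors. In the order of \eqref{X}, the other four are
\begin{align*}
\mathrm{(I)}&\quad \bar e_{j+p-\alpha},\ U_i,\ U_{i+\alpha+\beta-1},\ \bar w_{l+q-\beta},\\
\mathrm{(II)}&\quad \bar e_j,\ \bar e_{j+p-\alpha},\ U_{i+\alpha+\beta-1},\ \bar w_{l+q-\beta},\\
\mathrm{(III)}&\quad \bar e_{j+p-\alpha},\ U_{i+\alpha+\beta-1},\ \bar w_{l+q-\beta},\ \bar w_l.
\end{align*}
Each case is the Pl\"ucker relation $[13][24]=[12][34]+[14][23]$. In types II and III the left side of \eqref{exch} is $[13][24]$. In type I it is $[14][23]$, and the factors $\epsilon_i^\alpha$ supply the minus sign on $[12][34]$.
\end{proof}

The two expressions for $X^{pq}$ in \eqref{sides} say that
\[
\tilde e_i=e'_{i+\delta},\qquad \tilde w_i=w'_i,\qquad \tilde f_i=g_i
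\]
is again a frame. Its operators are $\tilde A,\tilde B$, because $A'Bu=0$ and $B'Aw=0$. Call the passage from $(P,Q)$ to $(P',Q')$ the \emph{first half-step}.

For the \emph{second half-step}, apply Proposition \ref{block} to the barred frame, with auxiliary data $(e'_{j+1},g_{j+1-\delta})$ and $(w'_{l+1},g_{l+1})$. The input strips are then the mirror images \eqref{mirror} of $P',Q'$. The output strips are the mirror images of the strips of the two advanced frames, apart from a shift of $P$ by $\delta$. The conditions $\bar e_i=e_{i+d}$ and $\bar w_i=w_{i+d}$ persist. So the two half-steps take the variables of $V$ to those of $T(V)$.

\begin{lem}\label{nonzero}
For a generic twisted $n$-gon, none of the $X^{\alpha\beta}_{ijl}$ with $j,l\in\{i-1,i\}$ vanishes, in either half-step of any iteration.
\end{lem}

\begin{proof}
Vanishing is a gauge invariant algebraic condition, so one example suffices. Take the constant pair $A=\prod_a(1-S/\xi_a)$, $B=\prod_b(1-S/(\lambda\eta_b))$, which is fixed by $T$. On the coset $\Z$, use $u_i=(\xi_a^i)_a$ and $w_i=((\lambda\eta_b)^i)_b$. Expand \eqref{X} along the last $q$ coordinates and let $\lambda\to\infty$. The dominant term takes these coordinates from the last $\beta$ vectors $U$. Its leading coefficient is, up to a nonzero factor, a product of two generalized Vandermonde determinants.

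It remains to see that the exponents are distinct when such a determinant contains both vectors $U$ and auxiliary vectors. In the first half-step the former have exponents at most $i+d-2$, and the latter at least $i+d-1$. In the second the former have exponents at least $i+d$, and the latter at most $i+d-1$.
\end{proof}

\section{The $Y$-pattern}

We use the conventions of S. Fomin and A. Zelevinsky \cite{FZ}. Mutation at $v$ replaces $x_v$ by $x_v'=(M_{\mathrm{in}}+M_{\mathrm{out}})/x_v$, where the two monomials are the products over incoming and outgoing arrows. By \cite[Proposition 3.9]{FZ}, the ratios $y_v=M_{\mathrm{in}}/M_{\mathrm{out}}$ then undergo the $Y$-mutation
\[
y_v\mapsto y_v^{-1},\qquad y_{v'}\mapsto y_{v'}\,y_v^{\max(\varepsilon_{vv'},0)}(1+y_v)^{-\varepsilon_{vv'}}.
\]
Our quivers are infinite, but each variable depends on finitely many mutations in a finite subquiver, so results for finite quivers apply. Part (2) of Theorem \ref{main} thus follows once the relations \eqref{exch} are shown to be mutations leading back to $\cQ$.

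We use the sequence of \emph{layers}
\[
\dots,\ X_{i,i,i},\ X_{i+1,i,i},\ X_{i+1,i+1,i},\ X_{i+1,i+1,i+1},\ \dots
\]
on each coset. Consecutive layers are linked by relations of types I, II, III in turn. Regard each interior entry of a layer as a separate variable. By \eqref{sides} and \eqref{bdry}, each boundary entry is one \emph{main} variable times some barred factors. Read \eqref{exch} as removing the main variable of $Y^{\alpha-1,\beta-1}$ and creating that of $X^{\alpha\beta}$. Perform it at time
\[
3(\alpha+\beta)-1\ \text{(type I)},\qquad 3(\alpha+\beta)+1\ \text{(type II)},\qquad 3(\alpha+\beta)\ \text{(type III)}.
\]
There are $3pq-d$ translation orbits of relations.

\begin{lem}\label{order}
After common factors are cancelled, each relation has the form $xx'=M_1+M_2$ with $M_1,M_2$ coprime monomials. Each variable is created and removed at most once, and its other occurrences lie strictly between these times. The variables present at the start are those of $P,Q$, and those present at the end are those of $P',Q'$.
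\end{lem}

\begin{proof}
All barred factors cancel, except in the first monomial of type II and the second monomial of type III. The main variables of the two monomials are distinct. (For $p=q=1$ this uses $\delta\neq0$.)

An entry of a layer can occur only at four times $N,N+1,N+3,N+4$. It would be created at the first and removed at the last. For an interior entry both of these relations exist.

Entries share a main variable across a step of type III when $\beta\in\{0,q\}$, and across a step of type II when $\alpha\in\{0,p\}$. The variables $g$ at the corners $(p,0)$ and $(0,q)$ are neither created nor removed. By the ranges in Proposition \ref{block}, any other variable on the bottom or left side is never created and is removed exactly once, at the latest of its possible times. Any other variable on the top or right side is never removed and is created exactly once, at the earliest.
\end{proof}

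To follow the quiver we use a criterion similar to that of Y. Mizuno \cite{M}. Write monomials additively, record a quiver as $W=\sum_{a\to b}a\wedge b$, and put $\langle a,b,c\rangle=a\wedge b+b\wedge c+c\wedge a$. Mutation at $x$ adds $\langle x+x',M_{\mathrm{in}},M_{\mathrm{out}}\rangle$ to $W$. Conversely, suppose that $M_1,M_2$ are coprime and free of $x,x'$, and that $x$ does not occur in $W-\langle x+x',M_1,M_2\rangle$. Comparing the terms containing $x$ gives $M_1=M_{\mathrm{out}}$ and $M_2=M_{\mathrm{in}}$.

For $Z=(Z_0,\dots,Z_r)$ put $\ell(Z)=\sum_{a=1}^rZ_{a-1}\wedge Z_a$ and
\[
\omega(Z,Z')=\hf\ell(Z)+\hf\ell(Z')+\sum_{a=1}^rZ_a\wedge Z'_{a-1}-\sum_{a=0}^r c_a\,Z_a\wedge Z'_a,
\]
where $c_0=c_r=\hf$ and $c_a=1$ otherwise. This does not change when a common monomial is added to all entries of $Z$ and $Z'$. Let
\[
W(P)=\sum_i\omega(P_{i,i},P_{i+1,i})+\omega(P_{i+1,i+1},P_{i+1,i}).
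\]
This consists of the arrows drawn for $P$ in Section 1, together with boundary terms. By \eqref{bdry} the boundary terms add up to
\[
\hf\sum_i\bigl(f_{i+1}\wedge f_i+g_{i+1}\wedge g_i+\bar f_i\wedge\bar f_{i+1}+\bar g_i\wedge\bar g_{i+1}\bigr).
\]
The same sum arises for $Q$. Hence $\cQ=W(P)-W(Q)$.

\begin{lem}\label{stokes}
Attach to each relation $xx'=M_1+M_2$ the element $\theta=\langle x+x',M_1,M_2\rangle$, with the monomials in the order of \eqref{exch}. Then
\[
\sum\theta=\bigl(W(P)-W(Q)\bigr)-\bigl(W(P')-W(Q')\bigr).
\]
\end{lem}

\begin{proof}
Common factors do not affect $\theta$. Let $X,X'$ be consecutive layers and write \eqref{exch} as $aa'=bb'+cc'$. Then $\theta=\langle a,b,c\rangle+\langle a',b',c'\rangle+\kappa$, where
\[
\kappa=a\wedge(b'-c')+b\wedge(c'-a')+c\wedge(a'-b').
\]
Cut each unit square of the rectangle into an upper right and a lower left triangle. Let $\Delta(X)$ and $\nabla(X)$ be the sums of the counterclockwise brackets of the two kinds, and put $H=(\Delta-\nabla)/2$. Note that $\Delta+\nabla$ is the signed sum of $\ell$ over the four sides, with plus signs for the bottom and right.

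In type I the triangles contribute $\Delta(X)+\nabla(X')$. In $\sum\kappa$ the three terms at an interior point cancel, leaving the signed sum over the sides of $\sum_{a\geq1}Z_a\wedge(Z'_{a-1}-Z'_a)$. Here $Z,Z'$ are the restrictions of $X,X'$ to a side. Introducing the weights $c_a$ adds corner terms which cancel around the rectangle. So the step contributes
\[
H(X)-H(X')+\sum_{\text{sides}}\pm\,\omega(Z,Z').
\]

In type III, the top row $\Delta_q$ of $\Delta(X)$ and the bottom row $\nabla_1$ of $\nabla(X')$ are missing. Let square brackets denote the value on the right side minus the value on the left side. The computation for type I, on a rectangle of height $q-1$, gives
\[
\sum\kappa=K_0+K_q+\Bigl[\sum_{\beta=1}^{q-1}Z_\beta\wedge(Z'_\beta-Z'_{\beta+1})\Bigr],
\]
where $K_0,K_q$ are the sums below. For $\beta\in\{0,q\}$, the difference $X'^{\alpha\beta}-X^{\alpha\beta}$ is independent of $\alpha$ by \eqref{sides}. Therefore
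\begin{align*}
K_0&=\sum_{\alpha=1}^pX^{\alpha0}\wedge(X'^{\alpha-1,1}-X'^{\alpha1})=\nabla_1-\ell(X'^{\bullet0})-[Z_0\wedge Z'_1],\\
K_q&=\sum_{\alpha=1}^pX^{\alpha,q-1}\wedge(X'^{\alpha q}-X'^{\alpha-1,q})=\Delta_q+\ell(X^{\bullet q}),
\end{align*}
and $\ell(X^{\bullet\beta})-\ell(X'^{\bullet\beta})=[Z_\beta\wedge Z'_\beta]$ for $\beta\in\{0,q\}$. Adding up, the step contributes $H(X)-H(X')+[\omega(Z',Z)]$.

Transposing the rectangle exchanges types II and III and negates $\theta$ and $H$. So a step of type II contributes $H(X)-H(X')$, plus $\omega(Z',Z)$ on the bottom, minus $\omega(Z',Z)$ on the top. In the sum over all steps the terms $H$ cancel, and \eqref{sides} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Perform the orbits of relations in order of time. At any stage consider
\[
W(P)-W(Q)-\sum_{\text{done}}\theta\;=\;W(P')-W(Q')+\sum_{\text{not done}}\theta .
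\]
By Lemma \ref{order}, the left side contains no variable yet to be created, and the right side contains none already removed. The criterion above shows inductively that each orbit of relations is an orbit mutation, and that this expression is the current quiver. So the first half-step ends at $W(P')-W(Q')$.

Mirror symmetry negates $W$, and reversing all arrows does not affect exchange relations. The same argument therefore applies to the second half-step. It ends at the quiver $\cQ$ on the variables of the advanced frames. By Lemma \ref{nonzero}, all of these mutations are defined at a generic twisted $n$-gon.
\end{proof}

\begin{rem}
If $n>m\max(1,|\delta|)$, the monomials in Lemma \ref{order} remain coprime when indices are read modulo $n/m$. The same proof then gives a $Y$-pattern of finite rank $2dn$. Running the mutations backwards handles $T^{-1}$, and in particular the dented maps.
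\end{rem}

\section{Determinants for an iterate of the map}

In this section and the next we work with a generic pair of frames, not necessarily coming from one polygon. A superscript $(k)$ refers to the pair after $k$ steps. The symbol $\doteq$ denotes equality up to sign and a Laurent monomial in the initial variables $x_v$.

Let $C_l$ be as in the $P$-tower $(i,\alpha,k)$. Let $R_l$ be the progression that starts at $i+(k-l-1)\delta$ and has $|C_l|-q$ terms. Denote by $\cS(i,\alpha,k)$ the linear system
\[
(D_-\xi^l)_r=(D_+\xi^{l+1})_r\qquad(0\leq l<k,\ r\in R_l),
\]
where $\xi^l$ is indexed by $C_l$ and $\xi^k=0$. The number of equations exceeds the number of entries of $\xi^1,\dots,\xi^{k-1}$ by $\alpha$. Let $N_{i,k}$ be the determinant of $\cS(i,0,k)$ in these unknowns, so that $N_{i,1}=1$.

\begin{lem}\label{rows}
Unimodular row operations replace the first $\alpha$ equations of $R_0$ by
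\[
\bigl(D_-^{(k-1)}\cdots D_-^{(0)}\xi^0\bigr)_a=0\qquad(a=i,\dots,i+\alpha-1).
\]
The other equations have determinant $\pm N_{i+\alpha,k}$ in $\xi^1,\dots,\xi^{k-1}$.
\end{lem}

\begin{proof}
By Proposition \ref{refac}, a product $D_\pm^{(k-1)}\cdots D_\pm^{(1)}$ depends only on its number $l$ of plus signs. Let $\rho^l$ be its row $a$. Then $\rho^l$ is supported on $R_l$, and $\rho^lD_+=\rho^{l+1}D_-$. Hence
\[
\sum_l\rho^l(D_-\xi^l-D_+\xi^{l+1})=\rho^0D_-\xi^0 .
\]
The row $\rho^0$ begins with a $1$ in position $a+(k-1)\delta$, so these operations are unitriangular.

Once these equations are deleted, the first $\alpha$ unknowns of $C_1$ occur only in the first $\alpha$ equations of $R_1$, with a unitriangular matrix. Remove them, and continue with $C_2$, and so on. What remains is $\cS(i+\alpha,0,k)$.
\end{proof}

Now set $\xi^0_c=\psi(u_c)$, where the linear functional $\psi$ on $\C^p$ contributes $p$ further unknowns. Define $\bar\cS$ in the same way from the barred frame, with the same $\psi$.

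\begin{prop}\label{dets}
The system $\cS(i,p,k)$ has determinant $\doteq g_i^{(k)}$. For $0<\alpha<p$, the union of $\cS(i,\alpha,k)$ and $\bar\cS(j,p-\alpha,k)$ has determinant $\doteq(P^\alpha_{ij})^{(k)}$.
\end{prop}

\begin{proof}
We have $D_-^{(k-1)}\cdots D_-^{(0)}u=\pm u^{(k)}$. By Lemma \ref{rows}, the first determinant is
\[
\pm N_{i+p,k}\det(u_i^{(k)},\dots,u_{i+p-1}^{(k)})=\pm N_{i+p,k}\,g_i^{(k)}/f_{i+p}^{(k)}.
\]
Next consider $\cS(i,0,k+1)$ with $\xi^0=0$. Its first block of equations is $A\xi^1=0$. Solve it unitriangularly for all but the last $p$ entries of $\xi^1$. Writing those as $\psi(u_c)$ is a change of variables of determinant $\doteq1$, and what remains is $\cS(i,p,k)$. So the displayed quantity is $\doteq N_{i,k+1}$.

Since $f^{(k+1)}=g^{(k)}$, induction gives $N_{i,k}\doteq f_i^{(k)}$, and the first claim follows. By Lemma \ref{rows} again, the second determinant is
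\[
\pm N_{i+\alpha,k}\,\bar N_{j+p-\alpha,k}\det(e_i^{(k)},\dots,e_{i+\alpha-1}^{(k)},\bar e_{j+p-\alpha-1}^{(k)},\dots,\bar e_j^{(k)}).
\]
Compare this with \eqref{strip}.
\end{proof}

The variable $\bar g^{(k)}$ is obtained by mirror symmetry. For $Q^{(k)}$, exchange $D_+$ with $D_-$ and $u$ with $w$, and use the progressions of the $Q$-tower.

\section{The $F$-polynomials and perfect matchings}

We first break the equations of Section 4 into three-term relations, as in the vector-relation configurations of \cite{AGPR}. Append a last coordinate to each $e_i$ and $\bar e_j$, and let $E(t,s)$ be the resulting strip of rank $p+1$. For $2\leq s\leq2p+1$,
\begin{multline}\label{black}
P(t-\hf,s-1)E(t,s)\\
+(-1)^s\bigl(P(t,s)E(t-\hf,s-1)-P(t,s-2)E(t-\hf,s+1)\bigr)=0.
\end{multline}
Indeed, the six determinants share $p-1$ vectors, and \eqref{black} is the identity $[2][13]=[1][23]+[3][12]$ for the other three. We view $E(t,s)$ as an unknown at $\circ(t,s)$ and \eqref{black} as an equation at $\bullet(t,s)$. The same applies to $Q$. The equations of a mirror strip are the same equations, with $E(t,s)$ renamed $E(t+\hf,2p+3-s)$.

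Append $\epsilon_i\xi_i$ to $e_i$, append $\xi_i$ to $w_i$, and append $0$ to the barred vectors. Then $E(t,1)=0$. Up to constant signs, the values at the base and top vertices $i$ are
\begin{equation}\label{ends}
\begin{aligned}
&\epsilon_if_{i+1}\bar g_i\,\xi_i, &\qquad&\epsilon_i\bar f_ig_{i+1}(A\xi)_i&\qquad&\text{for }P,\\
&f_{i+1}\bar g_{i-\delta}\,\xi_i, &&\bar f_ig_{i+1-\delta}(B\xi)_i&&\text{for }Q.
\end{aligned}
\end{equation}
At these vertices take $\xi_i$, $(A\xi)_i$ and $(B\xi)_i$ as the unknowns, and identify unknowns when vertices are glued. This gives a square matrix $K_{v,k}$ whose nonzero entries correspond to the edges of $G_{v,k}$. Each is $\doteq1$.

\begin{lem}\label{detK}
We have $\det K_{v,k}\doteq x_v^{(k)}$.
\end{lem}

\begin{proof}
In a trapezoid, solve the equation at $\bullet(t,s)$ for the unknown at $\circ(t-\hf,s+1)$. This is a triangular elimination with pivots $\doteq1$. It leaves the base values $\xi$ free, and by \eqref{ends} it makes the top values $A\xi$ or $B\xi$. So a tower reduces to the corresponding system $\cS$, and a mirror tower to $\bar\cS$.

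In the central piece, say of type $P$, solve the equation at $\bullet(t,s)$ for the unknown at $\circ(t,s)$. This leaves the $p$ unknowns at $t=t_0$ free. Each $\psi$ gives a solution with $\xi=\psi(u)$. The free unknowns are triangular in $p$ consecutive values of $\xi$, with diagonal entries $\doteq1$, so passing to $\psi$ has determinant $\doteq1$. Subtracting $\psi$ from the last coordinate shows that the mirror tower receives the base values $\psi(\bar u)$, up to a constant sign. Now apply Proposition \ref{dets}.
\end{proof}

To a passage through a black vertex, entering along an edge with coefficient $c$ and leaving along one with coefficient $c'$, assign the factor $-c/c'$. The \emph{weight} of a directed cycle is minus the product of its factors.

\begin{lem}\label{faces}
The counterclockwise boundary of a face labeled $v$ has weight $y_v$.
\end{lem}

\begin{proof}
Around the hexagon $P(t,s)$ the factors are
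\[
(-1)^s\frac{P(t,s-2)}{P(t-\hf,s-1)},\qquad \frac{P(t+\hf,s+1)}{P(t+\hf,s-1)},\qquad -(-1)^s\frac{P(t-\hf,s+1)}{P(t,s+2)}.
\]
This gives \eqref{yP}. For $Q$ both the drawing and the arrows are reversed.

The path from base vertex $i-1$ to base vertex $i$ passes through $\bullet(i-\hf,3)$ and $\bullet(i,2)$. The path from top vertex $i-1$ to top vertex $i$ passes through $\bullet(i-\hf,2p+1)$, $\bullet(i,2p)$ and $\bullet(i+\hf,2p+1)$. After the rescaling \eqref{ends}, their products of factors are
\[
-\frac{f_i\,P^1_{i,i-1}}{f_{i+1}\,P^1_{i-1,i-1}}\qquad\text{and}\qquad\frac{g_i\,P^{p-1}_{i,i}}{g_{i-1}\,P^{p-1}_{i+1,i}}.
\]
For $Q$ the analogous formulas hold with both signs changed, because $\epsilon$ is absent. Minus the quotient of the two paths around a face is then \eqref{yfg}. Mirror symmetry inverts both the weights and the $y_v$, which settles the remaining faces.
\end{proof}

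\begin{lem}\label{indep}
For a generic pair of frames, the $x_v$ are algebraically independent, and so are the $y_v$.
\end{lem}

\begin{proof}
Prescribe nonzero values of the $x_v$. Choose generic vectors far to the right and proceed to the left. If the $P^\alpha_{i+1,j}$ are nonzero, then $P^1_{ij},\dots,P^p_{ij}$ are independent linear functions of $e_i$, since their values on $e_{i+1},\dots,e_{i+p}$ form a nonsingular triangular matrix. So $e_i$ can be chosen to give them the prescribed values. The same holds for $\bar e$, $w$ and $\bar w$. After adjusting $f,\bar f$ far to the right to satisfy \eqref{frame} and \eqref{barframe}, we obtain frames realizing any given finite set of the values.

If the monomials $y_v$ were dependent, the skew-symmetric matrix $\varepsilon$ would have a finitely supported null vector. By Fourier transform, for a generic character $\chi$ of $I$ there would be a nonzero function $c$ on the vertices with $c(v+i)=\chi(i)c(v)$, whose additive extension to monomials kills every $y_v$.

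By \eqref{yP}, the values of $c$ on $P$ are determined by the four rows $s\leq3$. Hence
\[
c(P^\alpha_{ij})=\lambda\chi(i)+\mu\chi(i+\alpha)+\bar\lambda\chi(j)+\bar\mu\chi(j-\alpha),
\]
as these are four independent solutions. The same holds for $Q$. The two expressions for $c(f_i)$, together with $c(y_{f_i})=0$, show that $\lambda$ and $\mu$ are the same for both strips. The two expressions for $c(g_i)$, together with $c(y_{g_i})=0$, then give
\[
(1-\chi(\delta))\lambda=0,\qquad(\chi(p)-\chi(\delta+q))\mu=0.
\]
So $\lambda=\mu=0$. The barred coefficients vanish by mirror symmetry. Thus $c=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
The terms of $\det K_{v,k}$ correspond to perfect matchings. The ratio of the terms for $\mu$ and $\mu_0$ is the product of the weights of the cycles of $\mu\cup\mu_0$. Each cycle encloses an even number of vertices. By Kasteleyn's argument with Euler's formula, its counterclockwise weight is therefore the product of the weights of the enclosed faces. Lemmas \ref{detK} and \ref{faces} now give $x_v^{(k)}\doteq F_{v,k}(y)$. This extends to $v=f_i,\bar f_i$ because $f^{(k)}=g^{(k-1)}$.

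On the other hand, a cluster variable is a Laurent monomial times its $F$-polynomial evaluated at the $y_v$ \cite[Corollary 6.3]{FZ}, and an $F$-polynomial is divisible by no variable \cite[Proposition 5.2]{FZ}. The polynomial \eqref{F} has constant term $1$, and both polynomials are positive at positive points. By Lemma \ref{indep} they are equal.

Finally, \cite[Proposition 3.13]{FZ} states that each variable of a $Y$-pattern is its tropical value times $\prod_{v'}F_{v'}^{\varepsilon_{v'v}}$, formed in the current seed. By part (2), this is \eqref{Tk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The first claim is Lemma \ref{local}. For the second, glue the full $P$- and $Q$-honeycombs of all cosets along their bases, and glue top vertex $i$ of $P$ to top vertex $i+\delta$ of $Q$. Since $\delta$ generates $I/\Z$, the result lies on a single cylinder. Elimination reduces its equations to $A\xi=S^\delta B\xi$.

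By Lemma \ref{faces} the $y_v$ determine all face weights. Hence they determine the coefficients up to rescaling unknowns and equations, and up to one holonomy around the cylinder. Changing this holonomy multiplies $A$ on one coset by a constant $c$. That is gauge equivalent to multiplying $A$ by $c^{1/m}$.
\end{proof}

\section{Independent parameters}

This section proves Theorem \ref{nogo}. Suppose $d\geq3$. After exchanging $J_+$ and $J_-$ if necessary, $p\geq2$. The idea is that mutations preserve the volume form $\bigwedge\mathrm{d}\log z$, which has only simple poles. The only local volume form preserved by $T$ turns out to have a double pole at $a_{i,1}=\infty$.

Let $\cR$ be the polynomial ring in the $a_{i,s},b_{i,s}$ with $s\geq1$, with the $a_{i,p}$ and $b_{i,q}$ inverted. Local invariants lie in its fraction field. We embed this field in a larger one by factoring the operators, following \cite{GP,I}.

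Let $\Gamma=(I\times\Z^2)/\Z(-\delta,p,-q)$, and consider the recurrence
\begin{equation}\label{oct}
\tau_i^{\alpha\beta}\tau_{i+1}^{\alpha-1,\beta-1}=\tau_i^{\alpha-1,\beta}\tau_{i+1}^{\alpha,\beta-1}+\tau_i^{\alpha,\beta-1}\tau_{i+1}^{\alpha-1,\beta}
\end{equation}
for variables $\tau_\gamma$, $\gamma=(i,\alpha,\beta)\in\Gamma$. A \emph{staircase} $\Sigma$ is a path in the $(\alpha,\beta)$-plane with steps $(1,0)$ and $(0,-1)$, invariant under $(p,-q)$. Staircases are connected by flips of corners, which are governed by \eqref{oct}. The variables on any staircase freely generate the same field $\cE$, so $\Gamma$ acts on $\cE$.

Let $\cL_\Sigma$ be the Laurent polynomial ring in the variables on $\Sigma$. Equation \eqref{oct} is the octahedron recurrence, and a staircase is a stepped initial surface. By the Laurent property \cite{Sp}, every $\tau_\gamma$ lies in every $\cL_\Sigma$.

To the edges $(\alpha-1,\beta)\to(\alpha,\beta)$ and $(\alpha,\beta-1)\to(\alpha,\beta)$ attach the operators
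\[
1+\frac{r_i}{r_{i+1}}S,\quad r_i=\frac{\tau_i^{\alpha\beta}}{\tau_{i+1}^{\alpha-1,\beta}},\qquad\text{and}\qquad
1-\frac{r'_i}{r'_{i+1}}S,\quad r'_i=\frac{\tau_i^{\alpha\beta}}{\tau_{i+1}^{\alpha,\beta-1}}.
\]
By \eqref{oct}, every unit square commutes. Let $A$ and $B$ be the compositions from $(0,0)$ to $(p,0)$ and to $(0,q)$, and let $\Sigma_0$ be the staircase through these edges. This defines a map $\cR\to\cL_{\Sigma_0}$.

The map is surjective on complex points. Indeed, an operator with nonzero extreme coefficients annihilates a nowhere vanishing sequence, so it splits into first order factors. One then chooses the $r_i,r_i'$, and the condition $\tau_i^{p0}=\tau_{i+\delta}^{0q}$ is a recurrence for $\tau^{00}$ of step $\delta+q-p\neq0$. In particular $\cR\subset\cE$. By Proposition \ref{refac}, $T$ is the translation by $(0,p,0)$. Let $\sigma$ be the translation by $(\frac1m,0,0)$.

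\begin{lem}\label{primes}
The $\tau_\gamma$ off a staircase $\Sigma$ are pairwise nonassociate primes of $\cL_\Sigma$.
\end{lem}

\begin{proof}
Take a positive solution of \eqref{oct} whose vertical operators are $1-S$, and whose horizontal operators are $1+2S$ for $\alpha\equiv1\pmod p$ and $1+S$ otherwise. For $i,\beta\in\Z$, multiply $\tau_i^{1\beta}$ by $\theta_{i,\beta}=1-c\,2^i(4/3)^\beta$. Since $p\geq2$, the relations affected reduce to
\[
3\theta_{i,\beta}=\theta_{i+1,\beta-1}+2\theta_{i,\beta-1},\qquad 2\theta_{i+1,\beta-1}=\theta_{i,\beta}+\theta_{i+1,\beta},
\]
and these hold. Let $c\to1$ and translate. For each $\gamma$ off $\Sigma$ we obtain a point of the torus of $\Sigma$ at which $\tau_\gamma$, and no other $\tau$, vanishes. So $\tau_\gamma$ is not a unit and divides no other $\tau$.

Now induct along a monotone sequence of flips from $\Sigma$ to $\gamma$. After the earlier variables are inverted, $\cL_\Sigma$ becomes a localization of the ring of the last staircase, in which $\tau_\gamma$ is a unit times an irreducible binomial. So $\tau_\gamma$ is a product of a unit, earlier variables, and at most one other prime. By the first paragraph it is prime.
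\end{proof}

\begin{lem}\label{free}
The only element of $\mathcal H=\cE^*/\{c\,\sigma(E)/E:c\in\C^*,\ E\in\cE^*\}$ fixed by $T$ is $1$.
\end{lem}

\begin{proof}
The ring $\cO=\C[\tau_\gamma^{\pm1}:\gamma\in\Gamma]$ is a localization of each $\cL_\Sigma$. By Lemma \ref{primes} it is factorial and its units are monomials. The order of an element along $\tau_\gamma$ is defined in the ring where all other $\tau$ are inverted. Using two disjoint staircases, one sees that it is zero for almost all $\gamma$.

Normalize each prime of $\cO$ to have order zero along every $\tau_\gamma$. It is then unique up to a scalar and lies in every $\cL_\Sigma$. These primes and the $\tau_\gamma$ form a basis of $\cE^*/\C^*$ permuted by $\Gamma$. It suffices to show that $\langle\sigma,T\rangle\cong\Z^2$ permutes it freely, for then $\mathcal H$ is a free $\Z[T^{\pm1}]$-module.

Suppose that a nonzero $\nu\in\Z^2$ has a nonconstant eigenvector $\pi\in\bigcap_\Sigma\cL_\Sigma$. Write \eqref{oct} as
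\[
\tau_\gamma\tau_{\gamma+\gamma_1+\gamma_2}=\tau_{\gamma+\gamma_1}\tau_{\gamma+\gamma_2}+\tau_{\gamma+\gamma_3}\tau_{\gamma+\gamma_4},\qquad\gamma_1+\gamma_2=\gamma_3+\gamma_4.
\]
In the plane $\Gamma\otimes\mathbb R$, the four $\gamma_a$ are parallel to $(-c,p,0)$ for $c=\delta+q,\,0,\,p,\,\delta$. These directions are distinct because $J_+$ and $J_-$ are disjoint. Exchanging the two pairs if necessary, assume that $\nu$ is parallel to neither $\gamma_1$ nor $\gamma_2$.

Affine functions of $\gamma$ define gradings respected by the recurrence, and $\nu$ permutes the homogeneous components of $\pi$. After replacing $\nu$ by a multiple, we may assume that $\pi$ is homogeneous for all these gradings.

Choose a symmetric bilinear form with $\varphi(\gamma_1,\gamma_2)=0<\varphi(\gamma_3,\gamma_4)$, and give $\tau_\gamma$ the weight $\varphi(\gamma,\gamma)$. In each relation the last term has lower weight than the other two. So the part of $\pi$ of top weight is independent of $\Sigma$, as an element of the group algebra of
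\[
G=\Z[\Gamma]/\bigl((1-\gamma_1)(1-\gamma_2)\bigr).
\]
Translation changes the weights by an affine function, so this top part is again an eigenvector of $\nu$. Its finitely many exponents are therefore periodic under $\nu$.

But $G$ is an extension of $\Z[\Gamma/\Z\gamma_1]$ by $\Z[\Gamma/\Z\gamma_2]$, and neither has a nonzero periodic element. So the top part is a constant $c_0$ and the eigenvalue is $1$. The same reasoning applies to $\pi-c_0$, whose top part has negative weight and is not constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
The differentials of $\cE$ form a free module of rank $d$ over the skew Laurent polynomial ring $\cE[\sigma^{\pm1}]$. Extend scalars to the skew field $\cE((\sigma))$. If $z$ is a $d$-tuple with algebraically independent translates, then $\mathrm{d}\log z$ is a basis.

The lowest coefficient defines a homomorphism $\cE((\sigma))^*\to\mathcal H$. For two such tuples, let $[z/z']\in\mathcal H$ be the image of the Dieudonn\'e determinant of the matrix expressing $\mathrm{d}\log z$ through $\mathrm{d}\log z'$. These symbols obey the chain rule.

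Let $\tau$ be the tuple of variables on $\Sigma_0$. Orbit mutations and flips have triangular matrices with diagonal entries $\pm1$. Permuting or translating the members of a tuple also has trivial symbol. Hence $[Tz/z]=[T\tau/\tau]=1$, so $[z/\tau]$ is fixed by $T$. By Lemma \ref{free}, $[z/\tau]=1$.

Let $c=(a_{0,1},\dots,a_{0,p},b_{0,1},\dots,b_{0,q})$, and let $\Pi$ be the product of its members. The coefficients of the first order factors are monomials in the $\tau_\gamma$, so their tuple has trivial symbol relative to $\tau$. Multiply the factors together one at a time. If $A_0=\sum_{s=0}^{r-1}a'_sS^s$ with $a'_0=1$, then $(1+\lambda S)A_0$ has the coefficients $a'_s+\lambda\,\sigma^m(a'_{s-1})$. Their Jacobian matrix with respect to $(a',\lambda)$ is triangular at $\sigma=0$, with determinant $\sigma^m(a'_{r-1})$, a monomial. Passing to logarithmic differentials, $[c/\tau]$ is a monomial in the $\tau_\gamma$ of $\Sigma_0$ divided by $\Pi$.

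Let $M$ be the matrix of $\mathrm{d}\log z$ in the basis $\mathrm{d}\log c$. Gaussian elimination writes $M$ as a product of elementary matrices and a diagonal one. So $[z/c]$ is represented by an element $R$ of the fraction field of $\cR$, the product of the lowest coefficients on the diagonal. We have shown that $R/\Pi$ is a unit of $\cL_{\Sigma_0}$ times some $\sigma(E)/E$.

Every prime $\pi$ of $\cR$ has a prime factor $\pi'$ in $\cL_{\Sigma_0}$ with $(\pi')\cap\cR=(\pi)$. Otherwise, by surjectivity on points, some element of $\cR$ not divisible by $\pi$ would vanish wherever $\pi$ does. The orders of $R/\Pi$ along the translates of $\pi'$ add up to zero, so the same is true for $\pi$. Let $\deg$ be the total degree in the variables $a_{i,1}$, $i\in I$. Since $p\geq2$, units of $\cR$ have degree zero. It follows that
\[
\deg R=\deg\Pi=1.
\]

On the other hand, the coefficients of $M$ are logarithmic derivatives, so they have degree at most $0$. The elimination inverts only the translates of finitely many polynomials. For large $n$ we may therefore make the coefficients periodic under $\sigma^n$, replace each function by the diagonal matrix of its $n$ translates, and replace $\sigma$ by $\zeta$ times a cyclic permutation matrix. The ordinary determinant of the resulting $dn\times dn$ matrix is a Laurent polynomial in $\zeta$ whose coefficients have degree at most $0$. Its lowest coefficient is $\pm\prod_{k=0}^{n-1}\sigma^k(R)$, which has degree $n$. This contradiction proves the theorem.
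\end{proof}

\end{document}
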